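\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\diverge}{div}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\tn}[1]{\vert\!\vert\!\vert#1\vert\!\vert\!\vert}
\newcommand{\jump}[1]{\llbracket#1\rrbracket}
\newcommand{\rj}{\jump{\rho}}
\newcommand{\ls}{\lesssim}
\newcommand{\dt}{\partial_t}
\newcommand{\na}{\nabla_\ast}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hz}{{}_0H^1}
\newcommand{\kk}{\langle k\rangle}

\title[A short proof of Rayleigh-Taylor instability]{The viscous surface-internal wave problem:\\ a short proof of nonlinear Rayleigh-Taylor instability}
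\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two horizontally periodic layers of viscous incompressible fluid rest on a rigid bottom, with the heavier layer on top and a free surface above it. Wang and Tice proved that this equilibrium is nonlinearly unstable when surface tension is absent or subcritical. We give a short, self-contained proof of their theorems, with the same norms and the same escape times. We construct one exact solution that leaves the equilibrium at $t=-\infty$, as a convergent power series in $e^{\lambda t}$, and translate it in time. The proof uses no local well-posedness theory, compatibility conditions, high-order energy estimates, or Stokes regularity theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem in Eulerian coordinates}

Let $\mathrm{T}^2$ be the flat torus with periods $2\pi L_1$ and $2\pi L_2$. We study two immiscible fluids, with constant densities $\rho_\pm>0$ and viscosities $\mu_\pm>0$, that fill the subsets
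\[
\Omega_+(t)=\{\eta_-<y_3<1+\eta_+\},\qquad \Omega_-(t)=\{-b<y_3<\eta_-\}
\]
of $\mathrm{T}^2\times\mathbb{R}$. The depth $b>0$ is fixed. The unknown functions $\eta_\pm(t,y_1,y_2)$ have zero average and describe the upper surface $\Gamma_+(t)$ and the interface $\Gamma_-(t)$. Gravity acts downward with strength $g>0$, and $\Gamma_\pm(t)$ carries the surface tension $\sigma_\pm\ge0$. Throughout the paper we assume
\begin{equation}\label{RT}
\rj:=\rho_+-\rho_->0,\qquad 0\le\sigma_-<\sigma_c:=g\rj\max\{L_1^2,L_2^2\}.
\end{equation}

Let $v$ be the velocity and $\tilde p$ the deviation of the pressure from its hydrostatic value. Put $\D v=\nabla v+\nabla v^T$, $S=\tilde pI-\mu\D v$ and $\N=(-\na\eta,1)$, where a star marks horizontal operators. The equations of motion are
\begin{equation}\label{euler}
\begin{cases}
\rho(\dt v+v\cdot\nabla v)+\diverge S=0,\quad \diverge v=0&\text{in }\Omega_\pm(t)\\
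\dt\eta=v\cdot\N&\text{on }\Gamma_\pm(t)\\
S\N=h_+\N&\text{on }\Gamma_+(t)\\
\jump{v}=0,\quad-\jump{S}\N=h_-\N&\text{on }\Gamma_-(t)\\
v=0&\text{on }\{y_3=-b\}.
\end{cases}
\end{equation}
Here $\jump{\cdot}$ is the upper value minus the lower value, and
\[
h_\pm=\gamma_\pm\eta_\pm-\sigma_\pm\diverge_\ast\frac{\na\eta_\pm}{\sqrt{1+|\na\eta_\pm|^2}},\qquad \gamma_+=\rho_+g,\quad\gamma_-=-\rj g .
\]

\subsection{Reformulation in flattened coordinates}

We work in the coordinates in which Wang and Tice \cite{WT} state their results. Let $\Omega=\mathrm{T}^2\times(-b,1)$ and $\Omega_\pm=\Omega\cap\{\pm x_3>0\}$. Let $\Sigma_+,\Sigma_-,\Sigma_b$ be the levels $x_3=1,0,-b$, and let $\Sigma=\Sigma_+\cup\Sigma_-$. The linear extension $\zeta=\mathcal{P}\eta$ defined in \eqref{Pdef} equals $\eta_\pm$ on $\Sigma_\pm$ and vanishes on $\Sigma_b$. If $|\nabla\zeta|\le1/2$, then $\Theta=x+\zeta e_3$ maps $\Omega_\pm$ diffeomorphically onto $\Omega_\pm(t)$. Set
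\begin{equation}\label{geom}
\begin{gathered}
J=1+\partial_3\zeta,\qquad M=J^{-1}\nabla\Theta=J^{-1}(I+e_3\otimes\nabla\zeta),\\
\A=(\nabla\Theta)^{-T}=I-J^{-1}\nabla\zeta\otimes e_3,\qquad \N=J\A e_3=(-\na\zeta,1).
\end{gathered}
\end{equation}
Since $\partial_j(J\A_{ij})=0$ and $J\A^TM=I$, every vector field $\varphi$ satisfies
\begin{equation}\label{piola}
J\A:\nabla(M\varphi)=\diverge\varphi,\qquad \N\cdot M\varphi=\varphi_3 .
\end{equation}

Define $p=\tilde p\circ\Theta$ and $w=v\circ\Theta$. Following Beale \cite{B}, define also $u$ by $w=Mu$. Write
\begin{equation}\label{fBT}
\begin{gathered}
f=\rho\big(J\dt w+(u-\dt\zeta\,e_3)\cdot\nabla w\big),\\
B=\mu(\nabla w\,\A^T+\A\nabla w^T)J\A,\qquad \T=pJ\A-B .
\end{gathered}
\end{equation}
By the chain rule and \eqref{piola}, the system \eqref{euler} is equivalent to
\begin{equation}\label{flat}
\begin{cases}
f+\diverge\T=0,\quad\diverge u=0&\text{in }\Omega_\pm\\
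\dt\eta=u_3&\text{on }\Sigma\\
\T e_3=h_+\N&\text{on }\Sigma_+\\
\jump{u}=0,\quad-\jump{\T}e_3=h_-\N&\text{on }\Sigma_-\\
u=0&\text{on }\Sigma_b .
\end{cases}
\end{equation}
The two perturbed systems in \cite[Section 1.2]{WT} are rearrangements of \eqref{flat}. The one with surface tension has the unknowns $(u,p,\eta)$. The one without surface tension has the unknowns $(w,p,\eta)$, and our $w$ is called $u$ there.

\subsection{Main results}

In Section \ref{sec_lin} we define the growth rates of the linearized problem and show that there is a largest one, $\Lambda$. It is the number denoted by $\Lambda$ in \cite{WT}; see Remark \ref{same}. Instability is measured in the norm $\tn{(u,\eta)}_0^2=\norm{u}_0^2+\norm{\eta}_0^2$. The data are measured by
\[
\tn{(u,p,\eta)}_{00}^2=\sum_{j=0}^2\norm{\dt^ju}_{4-2j}^2+\sum_{j=0}^1\norm{\dt^jp}_{3-2j}^2+\norm{\eta}_5^2+\sum_{j=1}^3\norm{\dt^j\eta}_{11/2-2j}^2
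\]
in the presence of surface tension, and otherwise by
\[
\tn{(w,p,\eta)}_{00,N}^2=\sum_{j=0}^{2N}\big(\norm{\dt^jw}_{4N-2j}^2+\norm{\dt^j\eta}_{4N-2j}^2\big)+\sum_{j=0}^{2N-1}\norm{\dt^jp}_{4N-2j-1}^2+\norm{\eta}_{4N+1/2}^2 .
\]
The following are Theorems 1.1 and 1.2 of \cite{WT}.

\begin{theorem}\label{main1}
Assume \eqref{RT} and $\sigma_\pm>0$. There are $\theta_0,C>0$ with the following property. For each $0<\iota<\theta_0$, the system \eqref{flat} has a solution on $[0,T^\iota]$, where $T^\iota=\Lambda^{-1}\log(\theta_0/\iota)$, such that
\[
\tn{(u^\iota,p^\iota,\eta^\iota)(0)}_{00}\le C\iota\quad\text{and}\quad\tn{(u^\iota,\eta^\iota)(T^\iota)}_0\ge\theta_0/2 .
\]
\end{theorem}

\begin{theorem}\label{main2}
Assume \eqref{RT} and $\sigma_\pm=0$. Let $N\ge3$ be an integer and let $\Lambda_\ast\in(\Lambda/2,\Lambda]$ be any growth rate. There are $\theta_0,C>0$ with the following property. For each $0<\iota<\theta_0$, the system \eqref{flat} has a solution on $[0,T^\iota]$, where $T^\iota=\Lambda_\ast^{-1}\log(\theta_0/\iota)$, such that
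\[
\tn{(w^\iota,p^\iota,\eta^\iota)(0)}_{00,N}\le C\iota\quad\text{and}\quad\tn{(w^\iota,\eta^\iota)(T^\iota)}_0\ge\theta_0/2 .
\]
\end{theorem}

We obtain all of these solutions as time translates of the one in the next theorem.

\begin{theorem}\label{ancient}
Assume \eqref{RT}, and let $\lambda>\Lambda/2$ be a growth rate. Then \eqref{flat} has a solution on some interval $(-\infty,t_0]$ that is smooth up to the boundary in each layer and has $|\nabla\zeta|\le1/2$ and $\int_{\mathrm{T}^2}\eta_\pm=0$. For all $t\le t_0$ and all integers $j,r\ge0$, it satisfies
\begin{gather}
\norm{\dt^j(u,w,p,\eta)(t)}_r\le C_{j,r}e^{\lambda t},\label{upper}\\
\big|\,\norm{\eta_-(t)}_0-e^{\lambda t}\big|\le C_0e^{2\lambda t}.\label{lower}
\end{gather}
\end{theorem}

\begin{Remark}
The proof gives slightly more than Theorems \ref{main1} and \ref{main2} state. The lower bound holds for $\norm{\eta_-^\iota(T^\iota)}_0$ alone, a refinement anticipated in \cite{WT}. The solutions and $\theta_0$ do not depend on $N$, the choice $\Lambda_\ast=\Lambda$ is allowed, and just one of $\sigma_\pm$ may vanish. The data are values of a smooth solution, so they satisfy the compatibility conditions of every order.
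\end{Remark}

To prove Theorem \ref{ancient} we start from a growing mode of frequency $\xi$ and look for a solution
\[
u=\sum_{n\ge1}\sum_{|m|\le n}e^{n\lambda t}e^{im\xi\cdot x'}\hat u_{n,m}(x_3),\qquad x'=(x_1,x_2).
\]
Two observations reduce the convergence of this series to the contraction principle. First, products preserve the restriction $|m|\le n$, and under this restriction a horizontal derivative costs no more than a time derivative. Since $\eta$ is a time integral of $u_3$, it gains a full derivative over the trace of $u$, even without surface tension. Beale's divergence-free unknown $u$ can therefore be used in both cases, and the pressure drops out of the weak formulation. Second, each term is essentially a function of one variable, so its $H^1$ norm controls its supremum. The nonlinear estimates thus close in $H^1$, where the only linear estimate needed is the coercivity of a quadratic form. The pressure and the higher vertical derivatives are read off from the equations afterwards.

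We close with a review of related work. The proof in \cite{WT} follows the bootstrap scheme of Guo and Strauss \cite{GS}. It combines the local theory of \cite{WTK}, a growth bound for the linear evolution, separate high-order energy estimates for the two cases, and a correction of the growing mode to meet the compatibility conditions. The same scheme is used by Jang, Tice and Wang \cite{JTW} for compressible fluids, and by Jiang, Jiang and Zhan \cite{JJZ}, who work with less regularity in Lagrangian coordinates under a rigid lid. Pr\"uss and Simonett \cite{PS} and Wilke \cite{W} treat other geometries with surface tension by maximal $L^p$ regularity. All of these arguments rest on a theory of the nonlinear initial value problem, which we avoid.

Series in powers of a growing exponential go back to Lyapunov's first method; see \cite{CFL} for a modern form. Grenier \cite{G} used truncated series to prove instability in fluids. The closest precedent for our approach is the work of Grenier and Nguyen \cite{GN}, who summed the full series for boundary layers in analytic norms; see also Bian \cite{Bi}. Duchon and Robert \cite{DR} constructed vortex sheets that converge to equilibrium by a contraction in a Wiener algebra in which time decay is tied to frequency, and \cite{BSW} extends this to inviscid Rayleigh-Taylor interfaces. Our spaces are of the same kind. Unstable manifolds for stratified Euler flows are constructed in \cite{LWZ}. Our linear analysis is a condensed form of the variational method of Guo and Tice \cite{GT}, as used in \cite{WT,JJZ}. What we add is the use of the two observations above to sum the series for the viscous free boundary problem. No result of the papers just cited is assumed in the proof.

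\medskip
\noindent{\bf Notation.} We write $\norm{\cdot}_r$ for the $H^r$ norm over the two layers $\Omega_\pm$, or over $\Sigma_\pm$ for surface functions. Membership in $H^1(\Omega)$ includes having no jump on $\Sigma_-$, and $\Hz$ is the space of vector fields in $H^1(\Omega)$ that vanish on $\Sigma_b$. An integral over $\Sigma$ is the sum of the integrals over $\Sigma_\pm$, with the matching subscripts on $h,\eta,\gamma,\sigma$. We use $(\nabla w)_{ij}=\partial_jw_i$ and $(\diverge\T)_i=\partial_j\T_{ij}$, and we sum over repeated spatial indices. The products $\cdot$ and $:$ are bilinear, and a bar denotes complex conjugation.

Frequencies $k,\xi$ always lie in $L_1^{-1}\mathbb{Z}\times L_2^{-1}\mathbb{Z}$, and $\kk=1+|k|$. A \emph{$k$-mode} is a function of the form $z=\hat z(x_3)e^{ik\cdot x'}$, and $\hat z$ is its \emph{profile}. The constants implied by $\ls$ may depend on the parameters of the problem and on the chosen growing mode, but never on $k,m,n$ or $t$.

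\section{Linear instability}\label{sec_lin}

Multiply the momentum equation in \eqref{flat} by $M\varphi$, where $\varphi\in\Hz$, and integrate by parts. By \eqref{piola}, a solution satisfies $\R(\varphi)=\int_\Omega p\diverge\varphi$, where
\begin{equation}\label{Rdef}
\R(\varphi):=\int_\Omega\big(f\cdot M\varphi+B:\nabla(M\varphi)\big)+\int_\Sigma h\varphi_3 .
\end{equation}
The part of $\R$ that is linear in $(u,\eta)$ is
\[
\mathcal{L}(\varphi):=\int_\Omega\big(\rho\dt u\cdot\varphi+\mu\D u:\nabla\varphi\big)+\int_\Sigma(\gamma\eta-\sigma\Delta_\ast\eta)\varphi_3 .
\]
Let $V_k$ be the complex Hilbert space of divergence-free $k$-modes in $\Hz$. Note that $z_3=0$ for $z\in V_0$. For $s>0$ define a bounded Hermitian form on $V_k$ by
\[
Q_s(z,\varphi)=\int_\Omega\Big(s^2\rho\,z\cdot\bar\varphi+\frac s2\mu\,\D z:\D\bar\varphi\Big)+\int_\Sigma(\gamma+\sigma|k|^2)z_3\bar\varphi_3,
\]
and write $Q_s(z)=Q_s(z,z)$. For $z,\varphi\in V_k$ we have
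\begin{equation}\label{LQ}
\mathcal{L}(\bar\varphi)=s^{-1}e^{st}Q_s(z,\varphi)\quad\text{when } u=e^{st}z,\ \eta=s^{-1}e^{st}z_3|_\Sigma .
\end{equation}

\subsection{The fastest growing mode}

We call $\lambda>0$ a \emph{growth rate}, with \emph{growing mode} $\omega\in V_\xi\setminus\{0\}$, if $Q_\lambda(\omega,\varphi)=0$ for all $\varphi\in V_\xi$. Define
\begin{equation}\label{Lambda}
\Lambda=\sup\{s>0\mid Q_s(z)\le0\text{ for some $k$ and some }z\in V_k\setminus\{0\}\}.
\end{equation}

\begin{lemma}\label{mode}
We have $0<\Lambda<\infty$, the form $Q_\Lambda$ is nonnegative on every $V_k$, and $\Lambda$ is the largest growth rate. Every growing mode has $\hat\omega_3(0)\ne0$ and $\xi\neq0$.
\end{lemma}

\begin{proof}
By \eqref{RT}, a shortest nonzero frequency $k$ has $\gamma_-+\sigma_-|k|^2<0$. Take $\psi\in C_c^\infty(-b,1)$ with $\psi(0)=1$. The field
\begin{equation}\label{stream}
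z=(ik|k|^{-2}\psi',\psi)e^{ik\cdot x'}
\end{equation}
lies in $V_k$ and has $Q_s(z)<0$ for small $s$. Hence $\Lambda>0$.

Suppose that $z\in V_k\setminus\{0\}$ and $Q_s(z)\le0$. The only negative term in $Q_s$ is the one containing $\gamma_-$, so Lemma \ref{ineq} gives
\begin{equation}\label{neg}
s\norm{z}_1^2\ls|\hat z_3(0)|^2\ls\kk^{-1}\norm{z}_1^2 .
\end{equation}
Thus $\hat z_3(0)\neq0$, and so $k\neq0$; this proves the last assertion. Also $s\kk\ls1$, so $\Lambda<\infty$. Letting $s\downarrow\Lambda$ shows that $Q_\Lambda\ge0$ on every $V_k$.

Now take $s_j\to\Lambda$ and $z^j\in V_{k_j}$ with $Q_{s_j}(z^j)\le0$, normalized by $\hat z^j_3(0)=1$. By \eqref{neg}, both $k_j$ and $\norm{z^j}_1$ are bounded. Along a subsequence, $k_j=\xi$ is constant and $z^j\rightharpoonup\omega$ in $V_\xi$. Point values of the profiles converge, and the integrals over $\Omega$ are weakly lower semicontinuous. Hence $\hat\omega_3(0)=1$ and $Q_\Lambda(\omega)\le0$. The Cauchy-Schwarz inequality for the nonnegative form $Q_\Lambda$ gives $Q_\Lambda(\omega,\cdot)=0$. So $\Lambda$ is a growth rate, and by \eqref{Lambda} there is no larger one.
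\end{proof}

\begin{Remark}\label{same}
These definitions agree with those of \cite[Section 2.1]{WT}. For the field \eqref{stream}, with any $\psi\in H^2(-b,1)$ such that $\psi(-b)=\psi'(-b)=0$, direct substitution gives
\[
Q_s(z)=2|\mathrm{T}^2||k|^{-2}\big(E(\psi;|k|,s)+s^2J(\psi;|k|)\big),
\]
where $E$ and $J$ are the functionals defined there. Every element of $V_k$, $k\neq0$, is such a field plus a horizontal field perpendicular to $k$, and the latter only adds a nonnegative term to $Q_s$. For $k\ne0$ with $\sigma_-|k|^2<g\rj$, the number $\lambda(|k|)$ of \cite{WT} is the $s$ for which $\min E/J=-s^2$. This says that $Q_s$ is nonnegative on $V_k$ and has a nontrivial zero. Hence $\lambda(|k|)$ is a growth rate, and $Q_s$ is positive on $V_k$ for all larger $s$. At the remaining frequencies every $Q_s$ is positive. Therefore \eqref{Lambda} equals $\sup_k\lambda(|k|)$, which is the $\Lambda$ of \cite{WT}. Their $\Lambda_\ast$ is one of the numbers $\lambda(|k|)$ in $(\Lambda/2,\Lambda]$.
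\end{Remark}

\subsection{Coercivity above the largest growth rate}

From now on we fix a growth rate $\lambda>\Lambda/2$ and a growing mode $\omega\in V_\xi$ for it. For integers $n\ge0$ put
\[
|z|_n=\norm{z}_1+\sqrt n\,\norm{z}_0 .
\]

\begin{lemma}\label{coercive}
Let $n\ge2$, and let $\ell$ be an antilinear functional on $V_k$ with $|\ell(\varphi)|\le K|\varphi|_n$. Then there is a unique $z\in V_k$ such that $(n\lambda)^{-1}Q_{n\lambda}(z,\cdot)+\ell=0$ on $V_k$, and $|z|_n\ls K$.
\end{lemma}

\begin{proof}
Let $s=n\lambda\ge2\lambda>\Lambda$. By Lemma \ref{mode} and Korn's inequality \eqref{korn},
\[
\frac{Q_s(z)}s\ge\frac{Q_s(z)-Q_\Lambda(z)}s\ge\Big(1-\frac\Lambda{2\lambda}\Big)\int_\Omega\Big(s\rho|z|^2+\frac\mu2|\D z|^2\Big)\gtrsim|z|_n^2
\]
for all $z\in V_k$. The Riesz representation theorem gives the solution, and testing with $\varphi=z$ gives the bound.
\end{proof}

\section{Nonlinear estimates}

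\subsection{Spaces of series}

We consider scalar, vector or matrix valued series
\[
F=\sum_{n\ge0}\sum_{|m|\le n}e^{n\lambda t}F_{n,m},\qquad F_{n,m}\text{ an $m\xi$-mode},\qquad F_{n,-m}=\overline{F_{n,m}},
\]
and call $n$ the \emph{degree} of a term. Let $X$ and $Y_q$, $q=1,2,\infty$, be the real Banach spaces of such series, with coefficients in $H^1(\Omega)$ and $L^q(\Omega)$ respectively, normed by
\[
\norm{F}_X=\sum_{n,m}|F_{n,m}|_n,\qquad\norm{F}_{Y_q}=\sum_{n,m}\norm{F_{n,m}}_{L^q(\Omega)} .
\]
These series converge absolutely for $t\le0$ to real functions. The index set is closed under addition, so the product of two series is a series of the same form. We regard $\rho$ and $\mu$ as elements of $Y_\infty$ of degree zero.

\begin{lemma}\label{algebra}
The inclusions $X\subset Y_\infty\subset Y_2\subset Y_1$, the map $\nabla:X\to Y_2$, and the products
\[
Y_\infty\times Y_q\to Y_q,\qquad Y_2\times Y_2\to Y_1,\qquad X\times X\to X
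\]
are bounded.
\end{lemma}

\begin{proof}
The norms are sums over the terms, so it suffices to consider single terms. Modes satisfy $\norm{z}_{L^\infty}\ls\norm{z}_1$ by \eqref{sup}. This gives the first inclusion. Together with the Leibniz rule it also gives, for any two modes $y$ and $z$,
\[
|yz|_{n+n'}\ls|y|_n\norm{z}_{L^\infty}+\norm{y}_{L^\infty}|z|_{n'}\ls|y|_n|z|_{n'} .
\]
The other assertions follow from the definitions and H\"older's inequality.
\end{proof}

Let $U\subset X$ be the closed subspace of vector valued series with $u_{0,0}=0$ and $u_{n,m}\in V_{m\xi}$. For $u\in U$ we solve the kinematic condition $\dt\eta=u_3$ by setting
\begin{equation}\label{etadef}
\eta=\sum_{n\ge1}\sum_{|m|\le n}e^{n\lambda t}\eta_{n,m},\qquad\eta_{n,m}=\frac{u_{n,m}\cdot e_3}{n\lambda}\Big|_\Sigma,\qquad\zeta_{n,m}=\mathcal{P}\eta_{n,m}.
\end{equation}
Fields in $V_0$ are horizontal, so $\eta_\pm$ have zero average. The next lemma is the gain of a derivative described in the introduction.

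\begin{lemma}\label{gain}
For $u\in U$ we have $\norm{\nabla\zeta}_X+\norm{\dt\zeta}_{Y_\infty}+\norm{\dt\nabla\zeta}_{Y_2}\ls\norm{u}_X$.
\end{lemma}

\begin{proof}
Let $k=m\xi$. By \eqref{sup}, $|\eta_{n,m}|\ls n^{-1}\kk^{-1/2}\norm{u_{n,m}}_1$. Lemma \ref{poisson} then shows that $\nabla\zeta_{n,m}\in H^1(\Omega)$ and
\begin{equation}\label{zeta}
\norm{\zeta_{n,m}}_r\le C_r\,n^{-1}\kk^{r-1}\norm{u_{n,m}}_1\qquad(r=1,2,\dots).
\end{equation}
Since $\kk\ls n$, we obtain $n\norm{\zeta_{n,m}}_1+\norm{\zeta_{n,m}}_2\ls\norm{u_{n,m}}_1$. Now sum over $n$ and $m$, using \eqref{sup} once more for the $Y_\infty$ norm.
\end{proof}

\subsection{Estimates of the nonlinear terms}

By \eqref{geom}, $JM^T\dt w=\dt(w+w_3\nabla\zeta)-w_3\dt\nabla\zeta$. We insert this in \eqref{Rdef}, expand $\nabla(M\varphi)$, and integrate the curvature term by parts. The result is
\begin{equation}\label{split}
\R(\varphi)=\mathcal{L}(\varphi)+\int_\Omega\big((\rho\dt G^0+G^1)\cdot\varphi+G^2:\nabla\varphi\big)+\int_\Sigma\sigma G^3\cdot\na\varphi_3,
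\end{equation}
where
\begin{equation}\label{Gdef}
\begin{aligned}
G^0&=(M-I)u+w_3\nabla\zeta,\\
G^1_l&=-\rho w_3\dt\partial_l\zeta+\rho M_{il}(u-\dt\zeta\,e_3)\cdot\nabla w_i+B_{ij}\partial_jM_{il},\\
G^2&=M^TB-\mu\D u,\\
G^3&=\big((1+|\na\zeta|^2)^{-1/2}-1\big)\na\zeta .
\end{aligned}
\end{equation}
Through \eqref{etadef}, \eqref{geom} and \eqref{fBT}, the quadruple $G=(G^0,G^1,G^2,G^3)$ is a function of $u$ alone. Let $Z$ be the closed subspace of $X\times Y_1\times Y_2\times X$ in which all terms of degree $0$ and $1$ vanish.

\begin{Proposition}\label{nonlinear}
The map $G$ sends a small ball about $0$ in $U$ into $Z$. It satisfies $G(0)=0$ and, on this ball,
\begin{equation}\label{lip}
\norm{G(u)-G(\tilde u)}_Z\ls(\norm{u}_X+\norm{\tilde u}_X)\norm{u-\tilde u}_X .
\end{equation}
\end{Proposition}

\begin{proof}
Multiplication is bounded on $X$, so the power series of $(1+F)^{-1}$ and $(1+F)^{-1/2}$ define smooth maps into $X$ near $F=0$. By Lemma \ref{gain}, the series
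\begin{equation}\label{factors}
\nabla\zeta,\quad J-1,\quad M-I,\quad\A-I,\quad(1+|\na\zeta|^2)^{-1/2}-1
\end{equation}
are therefore smooth $X$-valued functions of $u$ near $0$. So are $w=Mu$, $G^0$ and $G^3$. By Lemma \ref{algebra}, $\nabla w$, $\nabla M$, $B$ and $G^2$ are smooth with values in $Y_2$. By Lemmas \ref{algebra} and \ref{gain}, so are the first two terms of $G^1$. Its last term is a product of two elements of $Y_2$, and so is smooth with values in $Y_1$. Thus $G$ is smooth.

The series \eqref{factors}, as well as $u$, $\dt\zeta$ and $\dt\nabla\zeta$, have no term of degree zero and vanish when $u=0$. Write $M=I+(M-I)$, and similarly for $\A$ and $J$, and expand \eqref{Gdef}. The only linear term in $M^TB$ is $\mu\D u$, which cancels. Each remaining product contains at least two of these series or their gradients. Hence $G(u)\in Z$, $G(0)=0$ and $DG(0)=0$. The mean value theorem gives \eqref{lip}.
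\end{proof}

\section{Nonlinear instability}

\subsection{Construction of a weak solution}

Since
\begin{equation}\label{smoothing}
n^je^{n\lambda t}\le C_je^{\lambda t}\qquad\text{for }n\ge1,\ t\le-1,
\end{equation}
our series may be differentiated term by term in $t$ and $x'$, any number of times, when $t\le-1$.

\begin{Proposition}\label{weak}
For small $\varepsilon>0$ there is $u\in U$, with $\norm{u}_X\ls\varepsilon$, whose part of degree one is $\varepsilon e^{\lambda t}(\omega+\bar\omega)$ and for which
\begin{equation}\label{weakeq}
\R(\varphi)=0\qquad\text{for all }t\le-1,\text{ all }k,\text{ and all }\varphi\in V_k .
\end{equation}
\end{Proposition}

\begin{proof}
Given any $G\in Z$, define for $k=m\xi$ and $\varphi\in V_k$
\[
\ell_{n,m}(\varphi)=\int_\Omega\big((n\lambda\rho G^0_{n,m}+G^1_{n,m})\cdot\bar\varphi+G^2_{n,m}:\nabla\bar\varphi\big)+\int_\Sigma\sigma G^3_{n,m}\cdot\na\bar\varphi_3 .
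\]
By \eqref{sup} we have $\norm{\varphi}_{L^\infty}\ls\norm{\varphi}_1$ and $|k|\norm{G^3_{n,m}}_{L^\infty}\norm{\varphi}_{L^\infty}\ls\norm{G^3_{n,m}}_1\norm{\varphi}_1$. Hence
\[
|\ell_{n,m}(\varphi)|\ls\big(\sqrt n\norm{G^0_{n,m}}_0+\norm{G^1_{n,m}}_{L^1}+\norm{G^2_{n,m}}_0+\norm{G^3_{n,m}}_1\big)|\varphi|_n .
\]
For $n\ge2$ let $(\mathcal{K}G)_{n,m}$ be the solution given by Lemma \ref{coercive} with $\ell=\ell_{n,m}$, and for $n\le1$ let it be zero. By uniqueness, the coefficients with indices $(n,\pm m)$ are conjugate. Summing the bounds of Lemma \ref{coercive} shows that $\mathcal{K}:Z\to U$ is a bounded linear map.

Scale $\omega$ so that $\norm{e^{\lambda t}(\omega+\bar\omega)}_X=1$, and consider
\[
u\mapsto\varepsilon e^{\lambda t}(\omega+\bar\omega)+\mathcal{K}G(u)
\]
on the closed ball of radius $2\varepsilon$ in $U$. By Proposition \ref{nonlinear}, the second term has norm $O(\varepsilon^2)$ and Lipschitz constant $O(\varepsilon)$. For small $\varepsilon$ the map is thus a contraction of the ball. Let $u$ be its fixed point, and form $\ell_{n,m}$ from $G(u)$.

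Let $\varphi\in V_k$. Modes of different frequencies are orthogonal, so \eqref{LQ} and \eqref{split} give
\[
\R(\bar\varphi)=\sum_{\substack{n\ge1,\ |m|\le n\\ m\xi=k}}e^{n\lambda t}\Big(\frac{Q_{n\lambda}(u_{n,m},\varphi)}{n\lambda}+\ell_{n,m}(\varphi)\Big).
\]
The terms with $n\ge2$ vanish by the definition of $\mathcal{K}$. Those with $n=1$ vanish because $\ell_{1,m}=0$ and $\omega,\bar\omega$ are growing modes. Conjugation maps $V_k$ onto $V_{-k}$, so \eqref{weakeq} follows.
\end{proof}

\subsection{Pressure and regularity}

Fix $u$ as in Proposition \ref{weak}. By Lemma \ref{gain} we may take $\varepsilon$ so small that $|\nabla\zeta|\le1/2$. For an integer $r\ge0$, let $\Sc^r$ be the space of functions $F$ on $(-\infty,-1)\times\Omega$ such that
\[
\norm{\dt^j\na^\beta F(t)}_r\le C_{j,\beta}\,e^{\lambda t}
\]
for all $j\ge0$ and all horizontal multi-indices $\beta$. Derivatives are taken in the sense of distributions in each layer.

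The space $\Sc^r$ is preserved by $\dt$, by $\na$, and by \emph{multipliers}, by which we mean functions that are bounded in each layer together with all their derivatives. Also, $F\in\Sc^{r+1}$ if and only if $F,\partial_3F\in\Sc^r$. Finally, $\Sc^{r+1}\cdot\Sc^r\subset\Sc^r$. This follows from the Leibniz rule and the bound $\norm{F}_{L^\infty}\ls\sum_{|\beta|\le2}\norm{\na^\beta F}_1$, which is obtained by summing \eqref{sup} over $k$ in each layer.

\begin{Proposition}\label{regular}
There is a function $p$ such that $(u,p,\eta)$ solves \eqref{flat} for $t\le-1$, and $u,w,p,\zeta\in\Sc^r$ for every $r$.
\end{Proposition}

\begin{proof}
By \eqref{smoothing} and \eqref{zeta}, we have $u\in\Sc^1$ and $\zeta\in\Sc^r$ for all $r$. Hence $J^{\pm1}$, $M^{\pm1}$, $\A$, $\N$ and $|\N|^{-2}$ are multipliers. It follows that $w\in\Sc^1$ and $f,B,h_\pm\in\Sc^0$, where $h_\pm$ are viewed as independent of $x_3$. Since $\nabla\zeta$ is continuous across $\Sigma_-$, the matrices $M^{\pm1}(t)$ are Lipschitz on $\Omega$.

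\emph{Step 1 -- The pressure.} Integrating by parts horizontally in \eqref{Rdef}, we may write
\[
\R(\varphi)=\int_\Omega(P^0\cdot\varphi+P^1\cdot\partial_3\varphi)+\int_\Sigma h\varphi_3\qquad\text{with }P^0,P^1\in\Sc^0 .
\]
With $\chi$ denoting an indicator function, define
\[
p=P^1_3+\int_{x_3}^1P^0_3(t,x',s)\,ds+h_++h_-\chi_{\Omega_-}\in\Sc^0 .
\]
Let $\varphi\in\Hz$ be a $k$-mode, and put $\varphi^\sharp=e_3\int_{-b}^{x_3}\diverge\varphi(x',s)\,ds$. Then $\varphi-\varphi^\sharp\in V_k$. So \eqref{weakeq} and Fubini's theorem give
\[
\R(\varphi)=\R(\varphi^\sharp)=\int_\Omega p\diverge\varphi .
\]
By Fourier expansion in $x'$, the outer terms are equal for all $\varphi\in\Hz$. Taking $\varphi=M^{-1}\psi$ and using \eqref{piola}, we find
\begin{equation}\label{full}
\int_\Omega(f\cdot\psi-\T:\nabla\psi)+\int_\Sigma h\,\N\cdot\psi=0\qquad\text{for all }\psi\in\Hz .
\end{equation}
In particular, $f+\diverge\T=0$ in the sense of distributions in each layer.

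\emph{Step 2 -- Vertical derivatives.} Suppose that $w\in\Sc^{r+1}$ and $p\in\Sc^r$, as is the case for $r=0$. Then $u\in\Sc^{r+1}$ and $f,\T\in\Sc^r$. The equation
\[
\partial_3(\T e_3)=-f-\partial_1(\T e_1)-\partial_2(\T e_2)
\]
shows that $\T e_3\in\Sc^{r+1}$. Write $\equiv$ for equality modulo $\Sc^{r+1}$. Since $\na w\equiv0$, we have
\[
\nabla w\,\A^T\equiv J^{-1}\partial_3w\otimes\N .
\]
By \eqref{piola}, the matrix on the left has trace $J^{-1}\diverge u=0$. Hence $\N\cdot\partial_3w\equiv0$, and \eqref{fBT} yields
\[
0\equiv\T e_3\equiv p\N-\mu J^{-1}|\N|^2\partial_3w .
\]
The dot product with $\N$ gives $p\equiv0$, and then $\partial_3w\equiv0$. That is, $p\in\Sc^{r+1}$ and $w\in\Sc^{r+2}$. By induction $u,w,p$ lie in every $\Sc^r$. By the Sobolev embedding they are smooth on $(-\infty,-1]\times\overline{\Omega_\pm}$.

\emph{Step 3 -- Boundary conditions.} We may now integrate by parts in \eqref{full} to obtain
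\[
\int_{\Sigma_+}(h_+\N-\T e_3)\cdot\psi+\int_{\Sigma_-}(h_-\N+\jump{\T}e_3)\cdot\psi=0\qquad\text{for all }\psi\in\Hz .
\]
This gives both stress conditions. The remaining equations in \eqref{flat} hold by the definition of $U$ and by \eqref{etadef}.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{ancient}]
The solution of Proposition \ref{regular} satisfies \eqref{upper}, since $\eta$ is the trace of $\zeta$. By Proposition \ref{weak} and \eqref{etadef},
\[
\eta_-(t)=\varepsilon\lambda^{-1}e^{\lambda t}(\omega_3+\bar\omega_3)|_{\Sigma_-}+O(e^{2\lambda t})\quad\text{in }L^2(\Sigma_-).
\]
By Lemma \ref{mode}, the leading term has norm $ce^{\lambda t}$ with $c>0$. The system \eqref{flat} is autonomous, and a translation in time makes $c=1$. This gives \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Apply Theorem \ref{ancient} with $\lambda=\Lambda$, which is a growth rate by Lemma \ref{mode}, or with $\lambda=\Lambda_\ast$. Choose $0<\theta_0\le e^{\lambda t_0}$ with $C_0\theta_0\le1/2$. For $0<\iota<\theta_0$ define
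\[
(u^\iota,w^\iota,p^\iota,\eta^\iota)(t)=(u,w,p,\eta)(t+\lambda^{-1}\log\iota),\qquad0\le t\le T^\iota=\lambda^{-1}\log(\theta_0/\iota).
\]
This solves \eqref{flat}. At $t=0$, the estimate \eqref{upper} bounds each of the finitely many norms that make up $\tn{\cdot}_{00}$ or $\tn{\cdot}_{00,N}$ by a constant times $\iota$. At $t=T^\iota$, the estimate \eqref{lower} gives
\[
\norm{\eta^\iota_-(T^\iota)}_0\ge\theta_0-C_0\theta_0^2\ge\theta_0/2 .\qedhere
\]
\end{proof}

\appendix
\section{Analytic tools}

\subsection{Poisson extension}

We recall the extension used in \cite{WT,WTK}. Fix finitely many numbers $\kappa_j>0$ and $\alpha_j\in\mathbb{R}$ such that $\sum_j\alpha_j(-\kappa_j)^i=1$ for $i=0,1$. Those papers impose this condition for further values of $i$ as well, and any such choice may be used here. For $\eta_\pm=c_\pm e^{ik\cdot x'}$ put
\[
E_+=c_+e^{|k|(x_3-1)},\qquad
E_-=\begin{cases}c_-\sum_j\alpha_je^{-\kappa_j|k|x_3}&x_3>0\\ c_-e^{|k|x_3}&x_3\le0,\end{cases}
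\]
and
\begin{equation}\label{Pdef}
\mathcal{P}\eta=\Big[\Big(1+\frac{x_3}b\Big)E_-+\max\{x_3,0\}^2\Big(E_+-\Big(1+\frac1b\Big)E_-\Big)\Big]e^{ik\cdot x'} .
\end{equation}
The map $\mathcal{P}$ extends to Fourier series by linearity and commutes with conjugation.

\begin{lemma}\label{poisson}
The $k$-mode \eqref{Pdef} is $C^1$ on $\overline\Omega$ and smooth in each closed layer. For each integer $r\ge0$ it satisfies $\norm{\mathcal{P}\eta}_r\le C_r\kk^{r-1/2}(|c_+|+|c_-|)$.
\end{lemma}

\begin{proof}
Both $E_-$ and $\max\{x_3,0\}^2$ are $C^1$ across $x_3=0$. In each layer, the profile is a finite sum of terms of the form $c_\pm$ times a fixed polynomial times $e^{-\kappa|k||x_3-a|}$, with fixed $\kappa>0$ and $a\in\{0,1\}$. Such an exponential has $L^2$ norm $\ls\kk^{-1/2}$, and each derivative costs a factor $\ls\kk$.
\end{proof}

\subsection{Sobolev and Korn inequalities for a single mode}

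\begin{lemma}\label{ineq}
Every $k$-mode $z\in H^1(\Omega)$ satisfies
\begin{equation}\label{sup}
\norm{z}_{L^\infty}\ls\kk^{-1/2}\norm{z}_1,
\end{equation}
and the same holds in each layer separately. Every $k$-mode $z\in\Hz$ satisfies
\begin{equation}\label{korn}
\norm{z}_1\ls\norm{\D z}_0 .
\end{equation}
\end{lemma}

\begin{proof}
In this proof $\norm{\cdot}$ is the $L^2$ norm in $x_3$. On a fixed interval,
\[
\sup|\hat z|^2\ls\norm{\hat z}(\norm{\hat z}+\norm{\hat z'}),
\]
and $\kk\norm{\hat z}+\norm{\hat z'}\ls\norm{z}_1$. This proves \eqref{sup}.

The two sides of \eqref{korn} depend only on $k$ and $\hat z$, and are unchanged when both are rotated about the vertical axis. So we may take $k=(\kappa,0)$ with $\kappa\ge0$. Write $\hat z=(a,c,d)$ and $\delta=\norm{\D z}_0$. The entries of $\D z$ give
\[
\kappa\norm{a}+\kappa\norm{c}+\norm{c'}+\norm{d'}+\norm{a'+i\kappa d}\ls\delta .
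\]
To control $\nabla z$ it remains to bound $I^2:=\norm{a'}^2+\kappa^2\norm{d}^2$. Since $a(-b)=d(-b)=0$, we have $|a(1)|^2\le2\norm{a}\norm{a'}$ and $|d(1)|^2\le2\norm{d}\norm{d'}$. Hence $\kappa|a(1)d(1)|\ls\delta I$. Expanding $\norm{a'+i\kappa d}^2$ and integrating the cross term by parts, we get
\[
I^2\le\norm{a'+i\kappa d}^2+2\kappa\norm{a}\norm{d'}+2\kappa|a(1)d(1)|\ls\delta^2+\delta I .
\]
Thus $\norm{\nabla z}_0\ls\delta$. Finally, $\norm{\hat z}\ls\norm{\hat z'}$ because $\hat z(-b)=0$.
\end{proof}

\end{document}
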